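\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fB}{\mathscr{B}}
\newcommand{\fC}{\mathscr{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\NIL}{NIL}
\DeclareMathOperator{\PROJ}{PROJ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\rNil}{\widetilde{\Nil}}

\title[The Nil-Nil theorem: a subquotient approach]
{The Nil-Nil theorem in algebraic $K$-theory:\\ a subquotient approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Nil-Nil theorem of Davis, Khan and Ranicki identifies the reduced
Waldhausen Nil-groups of a pair of bimodules with the reduced Farrell--Bass
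Nil-groups of their tensor product. We give a short proof, in all degrees and
under the original hypothesis. Naturality allows us to assume that the second
bimodule is finitely generated projective and has the ground ring as a summand.
Every nil-object is then the middle layer of a flag in a semi-split object, and
the two outer layers are trivial.

For a group which surjects onto the infinite dihedral group, we reduce the
comparison of this isomorphism with induction and transfer to one matrix
identity and the double coset formula.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group \textbf{over $D_\infty$}, that is, a group with an
epimorphism onto $D_\infty=\Z_2*\Z_2$. Write $H$ for the kernel and $G_1,G_2$
for the preimages of the two factors. Choose $t_k\in G_k-H$, and put $t=t_1t_2$
and $\alpha(h)=t^{-1}ht$. Then $H$ and $t$ generate a subgroup of index 2,
\[
\theta~:~\ol G~=~H\rtimes_\alpha\Z~\longrightarrow~G~=~G_1*_HG_2~.
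\]
For any ring $R$, the theorems of Farrell--Hsiang \cite{FH} and Waldhausen
\cite{W} decompose the $K$-theory of the two group rings:
\begin{align}
K_n(R[G])~=~&K_n(R[H]\to R[G_1]\times R[G_2])\notag\\
&\oplus~\rNil_{n-1}(R[H];R[G_1-H],R[G_2-H])~,\label{eqA}\\
K_n(R[\ol G])~=~&K_n(1-\alpha:R[H]\to R[H])\notag\\
&\oplus~\rNil_{n-1}(R[H],\alpha)\oplus\rNil_{n-1}(R[H],\alpha^{-1})~.\label{eqB}
\end{align}
Davis, Khan and Ranicki \cite{DKR} showed that the three $\rNil$-terms are
isomorphic, as a consequence of a general theorem about bimodules. This note
simplifies the proofs of both results.

\subsection{Algebraic semi-splitting}

The result for groups is \cite[Theorem 0.1]{DKR}.

\begin{thm}\label{groups}
Let $G$ be a group over $D_\infty$ and let $R$ be a ring.
\begin{enumerate}
\item For every $n\in\Z$ there are isomorphisms
\[
\rNil_n(R[H];R[G_1-H],R[G_2-H])\xrightarrow{~j_*~}\rNil_n(R[H],\alpha)
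\xrightarrow{~c_*~}\rNil_n(R[H],\alpha^{-1})~.
\]
\item Let $n\leqslant1$. Between the $\rNil$-summand of \eqref{eqA} and the
first $\rNil$-summand of \eqref{eqB}, the component of the transfer $\theta^!$
is $j_*$, and the component of the induction $\theta_!$ is $j_*^{-1}$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{applications}.

\subsection{The Nil-Nil Theorem}

Modules are left modules, and $\PROJ(R)$ is a small model of the category of
finitely generated projective $R$-modules. Juxtaposition denotes $\otimes_R$,
and a map $1\otimes f$ is again written $f$. In the two exact categories below,
a morphism is a module map, or a pair of module maps, commuting with the
structure maps. A sequence is exact if it is exact on the underlying modules.
The definitions are for degrees $n\geqslant0$; negative degrees are treated in
Section~\ref{lower}.

\subsubsection*{The $K$-theory of type (A)}

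Let $\fB_1,\fB_2$ be $R$-bimodules. An object of $\NIL(R;\fB_1,\fB_2)$ is a
quadruple
\[
x~=~(P_1,\;P_2,\;\rho_1:P_1\to\fB_1P_2,\;\rho_2:P_2\to\fB_2P_1)
\]
with $P_1,P_2$ in $\PROJ(R)$ and $(\rho_2\rho_1)^k=0$ for some $k$. It is
\textbf{semi-split} if $\rho_2$ is an isomorphism. The $K$-groups of this
category are written $\Nil_n(R;\fB_1,\fB_2)$. The forgetful functor
$u(x)=(P_1,P_2)$ has the zero section $(P_1,P_2)\mapsto(P_1,P_2,0,0)$, so
\[
\Nil_n(R;\fB_1,\fB_2)~=~K_n(R)\oplus K_n(R)\oplus\rNil_n(R;\fB_1,\fB_2)~,
\]
where the \textbf{reduced} group $\rNil_n$ is the kernel of $u_*$.

\subsubsection*{The $K$-theory of type (B)}

Let $\fB$ be an $R$-bimodule. An object of $\NIL(R;\fB)$ is a pair
$(P,\rho:P\to\fB P)$ with $P$ in $\PROJ(R)$ and $\rho^k=0$ for some $k$. In the
same way its $K$-groups split as
\[
\Nil_n(R;\fB)~=~K_n(R)\oplus\rNil_n(R;\fB)~.
\]

\subsubsection*{Relating the two types}

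Consider the exact functors
\begin{align*}
j~&:~\NIL(R;\fB_1,\fB_2)\longrightarrow\NIL(R;\fB_1\fB_2)~;~
x\longmapsto(P_1,\rho_2\rho_1)~,\\
q~&:~\NIL(R;\fB_1,\fB_2)\longrightarrow\PROJ(R)~;~x\longmapsto P_2~.
\end{align*}
The functor $j$ is compatible with the forgetful functors and with the zero
sections. Hence $j_*$ is the direct sum of the first projection
$K_n(R)\oplus K_n(R)\to K_n(R)$ and a map of reduced groups, also written
$j_*$. If $\fB_2$ is finitely generated projective as a left module, then $j$
has an exact section with semi-split values,
\[
i~:~\NIL(R;\fB_1\fB_2)\longrightarrow\NIL(R;\fB_1,\fB_2)~;~
(P,\rho)\longmapsto(P,\fB_2P,\rho,1)~.
\]
The main result is \cite[Theorem 0.4]{DKR}.

\begin{thm}[The Nil-Nil Theorem]\label{main}
Let $\fB_1,\fB_2$ be bimodules over a ring $R$. Assume that $\fB_2$ is a
filtered colimit of bimodules which are finitely generated projective as left
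modules. Then for every $n\in\Z$ the maps
\begin{align*}
j_*~&:~\rNil_n(R;\fB_1,\fB_2)\longrightarrow\rNil_n(R;\fB_1\fB_2)~,\\
(j_*,q_*)~&:~\Nil_n(R;\fB_1,\fB_2)\longrightarrow\Nil_n(R;\fB_1\fB_2)\oplus K_n(R)
\end{align*}
are isomorphisms. If $\fB_2$ is itself finitely generated projective as a left
module, then the formulas
\begin{align*}
\Phi[P_1,P_2,\rho_1,\rho_2]~&=~\big([P_1,\rho_2\rho_1],\,[P_2]-[\fB_2P_1]\big)~,\\
\Psi\big([P,\rho],[Q]\big)~&=~
\left[P,\;\fB_2P\oplus Q,\;\begin{pmatrix}\rho\\0\end{pmatrix},\;
\begin{pmatrix}1&0\end{pmatrix}\right]
\end{align*}
define inverse isomorphisms between $\Nil_0(R;\fB_1,\fB_2)$ and
$\Nil_0(R;\fB_1\fB_2)\oplus K_0(R)$. On reduced classes the inverse of $j_*$ is
$[P,\rho]\mapsto[P,\fB_2P,\rho,1]$.
\end{thm}

\begin{proof}
Combine Theorems~\ref{higher} and~\ref{lowerthm}.
\end{proof}

\begin{rem}
The proof in \cite[Theorem 1.1]{DKR} computes the composite $i_*j_*$. It
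introduces an object interpolating between $x$ and $ijx$, two further objects,
five morphisms and two exact sequences of functors, and then cancels terms.
The proof here only asks that a reduced class come from \emph{some} semi-split
object. This is read off from one flag of submodules (Lemma~\ref{flag}), at the
price of a one-line retract argument.

The functors $i,j$ and the use of additivity, colimits and suspensions are taken
from \cite{DKR}. The $K$-theoretic input is unchanged, since a flag with three
layers amounts to two extensions; the saving is in what has to be constructed
and checked. For Theorem~\ref{groups} the saving is larger, as the scaling and
transposition calculus of \cite[Section 3.1]{DKR} is no longer needed.
\end{rem}

\begin{rem}
According to \cite[Remark 0.5]{DKR}, Vogel knew Theorem~\ref{main} in 1990. He
later proved a version for two bimodules which are both flat on both sides
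\cite[Theorem 4]{V}; in Theorem~\ref{main}, $\fB_1$ is arbitrary.
Davis--Quinn--Reich \cite{DQR} obtained the first isomorphism of
Theorem~\ref{groups}(1) by controlled topology. Land--Tamme \cite{LT} use stable
$\infty$-categories to express the Nil-term of an amalgam, for any localizing
invariant, through the tensor product of the two bimodules. None of these
results is used below.
\end{rem}

\section{Higher $\Nil$-groups}\label{highersec}

This section treats the degrees $n\geqslant0$. Apart from the formal properties
of $K_n$, it uses two results of Quillen.
\begin{itemize}
\item \textbf{Additivity} \cite[\S3, Corollary 2 to Theorem 2]{Q}. If an exact
functor $F$ has an admissible filtration $0=F_0\subset\dots\subset F_r=F$ with
exact quotient functors, then $F_*=\sum_k(F_k/F_{k-1})_*$ on $K_n$.
\item \textbf{Continuity} \cite[\S2, (9)]{Q}. The functor $K_n$ commutes with
filtered colimits of small exact categories and exact functors.
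\end{itemize}

\begin{lem}\label{flag}
Suppose that $\fB_2=\fC\oplus R$ as a bimodule, with $\fC$ finitely generated
projective as a left module. There is an exact functor
$y:\NIL(R;\fB_1,\fB_2)\to\NIL(R;\fB_1\fB_2)$ such that the semi-split object
$iy(x)$ has a natural admissible filtration with successive quotients
\[
(P_2,0,0,0)~,\qquad x~,\qquad(0,\;\fB_2P_1\oplus\fC P_2,\;0,0)~.
\]
\end{lem}

\begin{proof}
Let $V=P_1\oplus P_2$, with projection $\pi:V\to P_1$, and let $\gamma$ be the
graph of $\rho_2$:
\[
\gamma~=~(\rho_2,0,1)~:~P_2\longrightarrow\fB_2P_1\oplus\fC P_2\oplus P_2~=~\fB_2V~.
\]
Then $\pi\gamma=\rho_2$, and $\gamma$ embeds $P_2$ as a complement of
$\fB_2P_1\oplus\fC P_2$. Put
\[
y(x)~=~(V,\rho)~,\qquad\rho~=~\gamma\rho_1\pi~:~V\longrightarrow\fB_1\fB_2V~.
\]
The map $\rho$ is nilpotent, because
$\rho^{k+1}=\gamma\rho_1(\rho_2\rho_1)^k\pi$. The construction is natural and
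exact in $x$.

A pair of direct summands $U_1\subset V$, $U_2\subset\fB_2V$ is an admissible
subobject of $iy(x)=(V,\fB_2V,\rho,1)$ as soon as $\rho(U_1)\subset\fB_1U_2$ and
$U_2\subset\fB_2U_1$. Since $\rho$ kills $P_2$ and takes values in
$\fB_1\gamma(P_2)$, we have the flag
\[
0~\subset~(P_2,\,0)~\subset~(V,\,\gamma(P_2))~\subset~(V,\,\fB_2V)~.
\]
Its outer layers are as stated. Identify the modules $V/P_2$ and $\gamma(P_2)$
of the middle layer with $P_1$ and $P_2$, using $\pi$ and $\gamma$. The
structure maps become $\rho_1$ and $\pi\gamma=\rho_2$, so this layer is $x$.
\end{proof}

\begin{thm}\label{higher}
Theorem~\ref{main} holds for $n\geqslant0$.
\end{thm}

\begin{proof}
We first show that $j_*$ is bijective on the reduced groups.

Let $\fB_2$ be as in Lemma~\ref{flag}. Since $ji=1$, the map $j_*$ is onto on
$\Nil_n$, and hence on the summand $\rNil_n$. The outer layers of the flag are
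exact functors of $u(x)$, so they annihilate every $\xi\in\rNil_n=\ker u_*$.
Additivity therefore gives
\[
\xi~=~i_*y_*\xi~.
\]
If $j_*\xi=0$, then $y_*\xi=j_*i_*y_*\xi=0$, and so $\xi=0$.

The rest is naturality: both $\NIL$-categories are functors of $\fB_2$, and $j$
is a natural transformation. A bimodule $\fB_2$ which is finitely generated
projective on the left is a retract of $\fB_2\oplus R$, and a retract of a
bijection is a bijection.

Now let $\fB_2=\colim_\lambda\fB_2^\lambda$ be a filtered colimit of such
bimodules. For $P,P'$ in $\PROJ(R)$ and any word $w$ in two letters,
\[
\Hom_R\big(P,\,w(\fB_1,\fB_2)P'\big)~=~
\colim_\lambda\Hom_R\big(P,\,w(\fB_1,\fB_2^\lambda)P'\big)~.
\]
On given underlying modules, an object or morphism of either $\NIL$-category is
specified by finitely many elements of these groups, subject to finitely many
equations in them. Exactness does not involve the bimodules. Thus each exact
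$\NIL$-category for $\fB_2$ is the colimit of those for the $\fB_2^\lambda$. By
continuity, $j_*$ is a colimit of bijections, and so is bijective.

It remains to read off the other assertions. The map $(j_*,q_*)$ is the direct
sum of the identity of $K_n(R)\oplus K_n(R)$ and the reduced $j_*$, so it is
bijective. If $\fB_2$ is finitely generated projective on the left, then $\Phi$
is $(j_*,q_*)$ followed by the automorphism
$([P,\rho],[Q])\mapsto([P,\rho],[Q]-[\fB_2P])$. So $\Phi$ is bijective, and
visibly $\Phi\Psi=1$. Finally, $j_*$ commutes with the projections onto the
reduced summands, so it sends the reduced class of $i(P,\rho)$ to that of
$(P,\rho)$.
\end{proof}

\begin{rem}
For $\fB_2=R$, the decomposition $\fB_2V=P_1\oplus\gamma(P_2)$ turns the
structure maps of $iy(x)$ into
\[
\begin{pmatrix}0&0\\\rho_1&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&\rho_2\\0&1\end{pmatrix}~.
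\]
So Lemma~\ref{flag} rests on the fact that every matrix is a corner of an
invertible one. Enlargements of this kind are familiar from Higman's
linearization trick \cite{H}.
\end{rem}

\begin{rem}
Only $j$ was carried to the colimit. It is asserted in
\cite[Theorem 1.1(2)]{DKR} that the functors $i$ for the $\fB_2^\lambda$ also
assemble to a functor, but this fails in general. Take $R$ a field, $\fB_1=0$,
and $\fB_2^\lambda=R^\lambda$ for $\lambda=1,2,\dots$ with the standard
inclusions. The object $(R,0)$ would have to be sent to an object whose second
module has dimension $\lambda$ for every $\lambda$. As the proof above shows,
the Nil-Nil Theorem is unaffected.
\end{rem}

\section{Lower $\Nil$-groups}\label{lower}

Let $\Sigma$ be the ring of row- and column-finite $\omega\times\omega$ integer
matrices, modulo the matrices with finite support. For a ring or bimodule $M$
put $\Sigma^mM=\Sigma^{\otimes_\Z m}\otimes_\Z M$. Gersten \cite{G} and Wagoner
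\cite{Wag} proved that $K_{n-m}(R)\cong K_n(\Sigma^mR)$, naturally in $R$. As in
\cite[Section 2]{DKR}, the groups $\Nil_{-m}$ and $\rNil_{-m}$ are by definition
the groups $\Nil_0$ and $\rNil_0$ obtained after applying $\Sigma^m$ to the ring
and to the bimodules.

\begin{thm}\label{lowerthm}
Theorem~\ref{main} holds for $n=-m<0$.
\end{thm}

\begin{proof}
As a left module, $\Sigma^m\fB_2=\Sigma^mR\otimes_R\fB_2$. Hence $\Sigma^m\fB_2$
inherits the hypothesis on $\fB_2$, and multiplication in $\Sigma^m\Z$ gives an
isomorphism of bimodules
\[
\Sigma^m\fB_1\otimes_{\Sigma^mR}\Sigma^m\fB_2~\cong~
\Sigma^m\fB_1\otimes_R\fB_2~=~\Sigma^m(\fB_1\fB_2)~.
\]
The assertion is now the degree $0$ case of Theorem~\ref{higher} over
$\Sigma^mR$.
\end{proof}

\section{Applications}\label{applications}

We deduce Theorem~\ref{groups}. Put $S=R[H]$, and consider the $S$-bimodules
\[
\fB_k~=~R[G_k-H]~=~R[t_kH]\quad(k=1,2)~,\qquad\fB_\pm~=~R[t^{\pm1}H]~.
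\]
Each is free of rank one on either side, and multiplication in $R[G]$ identifies
$\fB_1\otimes_S\fB_2$ with $\fB_+$. By definition
$\rNil_*(S,\alpha^{\pm1})=\rNil_*(S;\fB_\pm)$.

Write $\sigma_A$ and $\sigma_\pm$ for the inclusions of the $\rNil$-summands in
\eqref{eqA} and \eqref{eqB}. We recall their description from \cite{FH,W}, in
the form used in \cite{DKR}. If $\fB$ is an $S$-sub-bimodule of a ring
$\Lambda\supset S$, multiplication extends a map $\rho:P\to\fB\otimes_SP'$ to a
$\Lambda$-linear map $\wh\rho:\Lambda\otimes_SP\to\Lambda\otimes_SP'$. For $n=1$,
\[
\sigma_A[P_1,P_2,\rho_1,\rho_2]=
\begin{bmatrix}1&\wh\rho_2\\\wh\rho_1&1\end{bmatrix}\in K_1(R[G])~,\qquad
\sigma_\pm[P,\rho]=[1-\wh\rho\,]\in K_1(R[\ol G])~.
\]
For $n<1$ the maps are given by the same formulas over $\Sigma^{1-n}R$.

\begin{proof}[Proof of Theorem~\ref{groups}]
(1) The map $j_*$ is an isomorphism by Theorem~\ref{main}. The automorphism
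$c(g)=t_1gt_1^{-1}$ of $\ol G$ preserves $H$ and sends $tH$ to $t^{-1}H$. So it
carries the pair $(S,\fB_+)$ isomorphically onto $(S,\fB_-)$, and this gives
$c_*$.

(2) Replacing $R$ by $\Sigma^{1-n}R$, we may take $n=1$. In the identity
\[
\begin{pmatrix}1&\wh\rho_2\\\wh\rho_1&1\end{pmatrix}~=~
\begin{pmatrix}1&\wh\rho_2\\0&1\end{pmatrix}
\begin{pmatrix}1-\wh\rho_2\wh\rho_1&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\wh\rho_1&1\end{pmatrix}
\]
the outer factors vanish in $K_1(R[G])$, and
$\wh\rho_2\wh\rho_1=\wh{\rho_2\rho_1}$. Hence
\[
\sigma_A~=~\theta_!\,\sigma_+\,j_*~,
\]
which is the assertion about induction.

The bimodule decomposition $R[G]=R[\ol G]\oplus t_1R[\ol G]$ gives the double
coset formula $\theta^!\theta_!=1+c_*$ on $K_1(R[\ol G])$. Also
$c_*\sigma_+=\sigma_-c_*$, since the formula for $\sigma_\pm$ depends only on
the triple $(R[\ol G],S,\fB_\pm)$. Therefore
\[
\theta^!\sigma_A~=~(1+c_*)\,\sigma_+j_*~=~\sigma_+j_*+\sigma_-c_*j_*~,
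\]
which is the assertion about transfer.
\end{proof}

\begin{rem}
The matrix identity appears in \cite[Section 3.1]{DKR}. The use of the composite
$\theta^!\theta_!$ to compare the two kinds of Nil-groups goes back to
Lafont--Ortiz \cite{LO}, who showed that for a virtually cyclic group, in low
degrees, one vanishes if and only if the other does.
\end{rem}

\end{document}
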